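\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\FF_{\! p}}
\newcommand{\Xn}{X_{\textnormal{nsp}}^{+}}
\newcommand{\Xs}{X_{\textnormal{sp}}^{+}}
\newcommand{\Ln}{L_{\textnormal{nsp}}}
\newcommand{\Ls}{L_{\textnormal{sp}}}
\newcommand{\vv}{\mathfrak v}
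\newcommand{\antip}{\leftrightarrow}

\begin{document}

\title{A degree count for Chen's isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Up to isogeny, the Jacobian of the modular curve $\Xs(p)$ is the product of the Jacobians of $X_0(p)$ and $\Xn(p)$, and the isogeny is given by explicit correspondences. We give a short proof of this theorem of Chen and Edixhoven, in the form stated by Rebolledo and Wuthrich~\cite{rw}. Its difficult part is reduced to the fact that a non-zero polynomial of degree at most $(p-1)/2$ cannot vanish at all the squares in $\Fp$.
\end{abstract}

\section{Introduction}

 Throughout, $p$ is an odd prime. The quotients of the modular curve $X(p)$ by a Borel subgroup of $\GL_2(\Fp)$, by the normaliser of a split Cartan subgroup and by the normaliser of a non-split Cartan subgroup are denoted by $X_0$, $\Xs$ and $\Xn$. They are smooth, projective, geometrically connected curves over $\QQ$. The first classifies elliptic curves with a subgroup of order $p$, and the second those with an unordered pair of such subgroups. Rebolledo and Wuthrich~\cite{rw} describe the third by means of \emph{necklaces}, which are certain circular arrangements of all $p+1$ subgroups.

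 Using the trace formula, Chen~\cite{chen1} found that $\Jac(\Xs)$ is isogenous to $\Jac(X_0)\times\Jac(\Xn)$. Edixhoven and de~Smit~\cite{edixhoven,desmit_edixhoven} derived the existence of an isogeny from a relation between permutation representations. That the natural correspondences between the three curves provide one is a finer statement, conjectured by Merel~\cite{merel} and proved by Chen~\cite{chen2}. Both this proof and the one in~\cite{rw} rest on the character theory of $\GL_2(\Fp)$. A more elementary proof, by circulant matrices over cyclotomic fields, is due to Birch and Zagier and was written out by Chen and Salari Sharif~\cite{chen_salari}.

 The heart of the matter is that a certain incidence matrix has full rank. Like Birch and Zagier, we check this modulo $p$, where the rank is also known from work of Wu~\cite{wu} on conics. Our contribution is the way it is checked. We write a vector in the kernel as a polynomial, and its leading term gives a contradiction at once. No characters, eigenvalues, determinants or cyclotomic fields are needed, nor are the genera of the curves.

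 Section~\ref{necklaces_sec} puts coordinates on the set of necklaces and proves the lemma on polynomials. The theorem is stated and proved in Section~\ref{chen_sec}, which ends with a comparison with the earlier proofs. Section~\ref{example_sec} illustrates the argument for $p=5$. Beyond the basic properties of modular curves and Jacobians, the proof relies on no result from the literature.

\subsection*{Notations}

 We put $m=(p-1)/2$ and write $\square$ for the set of squares in $\Fp$, \emph{including zero}. It has $m+1$ elements. Elliptic curves, points and divisors are taken over $\overline{\QQ}$. The elements of $\PP(E[p])$, that is the subgroups of order $p$ of an elliptic curve $E$, are called \emph{pearls}.

 \begin{center}
  \begin{tabular}{cllc}
   Curve & Subgroup of $\GL_2(\Fp)$ & Structure on $E$ & Number \\ \hline &&& \\[-2ex]
   $X_0$ & Borel & Pearl $A$ & $p+1$ \\
   $\Xs$ & Split Cartan normaliser & Pair $\{A,B\}$ with $A\neq B$ & $p(p+1)/2$ \\
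   $\Xn$ & Non-split Cartan normaliser & Necklace $\vv$ & $p(p-1)/2$
  \end{tabular}
 \end{center}

\section{Necklaces and polynomials}\label{necklaces_sec}

\subsection{Coordinates for necklaces}

 A non-split Cartan subgroup of $\PGL(E[p])$ is a group $K^\times/\Fp^\times$, where $K\subset\End(E[p])$ is a field with $p^2$ elements. It is cyclic of order $p+1$, and it permutes the pearls simply transitively because $E[p]$ is a line over $K$.

 Fix a generator $\gamma$ of $\FF_{\!p^2}^\times$. Let $\mathcal C_\gamma\subset\PGL(E[p])$ consist of the classes of those endomorphisms that are roots of the minimal polynomial of $\gamma$. The next definition comes from~\cite{rw}.

 \begin{defi}
  A \emph{necklace} is a list $\vv=(C_0,\dots,C_p)$ of all the pearls, up to rotation and reversal, such that some $h\in\mathcal C_\gamma$ satisfies $h(C_i)=C_{i+1}$ for all $i$ modulo $p+1$. Pearls $A$ and $B$ whose indices differ by $(p+1)/2$ are \emph{antipodal}, written $A\antip B\in\vv$.
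 \end{defi}

 \begin{lem}\label{coord_lem}
  Identify $\PP(E[p])$ with $\Fp\cup\{\infty\}$ by choosing a basis. There is a bijection $(x,d)\mapsto\vv_{x,d}$ from $\Fp\times(\Fp\setminus\square)$ to the set of necklaces such that, for $a,b\in\Fp$,
  \begin{equation}\label{antip_eq}
   a\antip b\in\vv_{x,d}\quad\Longleftrightarrow\quad (a-x)(b-x)=d.
  \end{equation}
  In particular, there are $p(p-1)/2$ necklaces.
 \end{lem}

 \begin{proof}
  A lift of $h\in\mathcal C_\gamma$ generates a field $K$ as above, and $h$ generates $K^\times/\Fp^\times$, so $h$ permutes the pearls in a single cycle. Each field $K$ contains exactly two roots of the minimal polynomial of $\gamma$, and their product is a scalar. Hence necklaces, pairs $\{h,h^{-1}\}$ in $\mathcal C_\gamma$ and fields $K$ correspond bijectively.

  The only involution in $K^\times/\Fp^\times$ is $h^{(p+1)/2}$, which sends each pearl to its antipode. Conversely, a lift of an involution without fixed pearl has irreducible characteristic polynomial, so it lies in exactly one field $K$, the one it generates. Thus necklaces correspond to involutions in $\PGL(E[p])$ without fixed pearl.

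  Such an involution exchanges $\infty$ with some $x\in\Fp$. The homographies exchanging $\infty$ and $x$ are the involutions $z\mapsto x+d/(z-x)$ with $d\neq0$, and these have no fixed point exactly when $d\notin\square$. This gives the bijection and~\eqref{antip_eq}.
 \end{proof}

 The fields $K$ are all conjugate. So the proof also shows that $\GL(E[p])$ acts transitively on necklaces, with the normalisers of non-split Cartan subgroups as stabilisers. This is why necklaces are the level structures for $\Xn$.

\subsection{A lemma on polynomials vanishing at the squares}

 \begin{lem}\label{poly_lem}
  Let $F\in\Fp[X,Y]$ have degree less than $p$ in each variable, and put
  \begin{equation*}
   F^*(X,Y)=\sum_{t\in\Fp}F\bigl(X+t,\;t^2-Y\bigr).
  \end{equation*}
  If $F$ and $F^*$ both vanish on $\Fp\times\square$, then $F=0$.
 \end{lem}

 \begin{proof}
  Suppose that $F\neq0$, and let $g(Y)X^r$ be its leading term with respect to $X$. We may assume that $g$ is monic, say of degree $e$. Then $F^*$ has degree at most $r$ in $X$, and its coefficient of $X^r$ is
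  \begin{equation*}
   g^*(Y)=\sum_{t\in\Fp}g\bigl(t^2-Y\bigr).
  \end{equation*}
  For $s\in\square$, the polynomials $F(X,s)$ and $F^*(X,s)$ have $p$ roots, so they are zero. Hence $g$ and $g^*$ both vanish at the $m+1$ squares. In particular $m<e\leq 2m$.

  The sum $\sum_{t\in\Fp}t^{2k}$ is $0$ for $0\leq k<m$ and $-1$ for $k=m$. Expanding the powers of $t^2-Y$, we therefore find
  \begin{equation*}
   g^*(Y)=-\binom{e}{m}(-Y)^{e-m}+\text{terms of lower degree}.
  \end{equation*}
  The binomial coefficient is non-zero in $\Fp$ because $e<p$. So $g^*$ is a non-zero polynomial of degree $e-m\leq m$ with $m+1$ roots, which is impossible.
 \end{proof}

\section{Chen's isogeny}\label{chen_sec}

\subsection{The correspondences and the statement}

 Call a fibre of one of our curves over $X(1)\cong\PP^1$ \emph{general} if it lies above $j\notin\{0,1728,\infty\}$. For an elliptic curve $E$ with such an invariant, $\Aut(E)=\{\pm1\}$ acts trivially on the pearls. So a general fibre is unramified, and its points are exactly the level structures on $E$. Omitting $E$ from the notation, we consider the following maps between the free abelian groups on these fibres:
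 \begin{equation}\label{maps_eq}
  \begin{aligned}
   \psi(A)&=\sum_{B\neq A}\{A,B\}, &\qquad \mu\bigl(\{A,B\}\bigr)&=A+B,\\
   \lambda(\vv)&=\sum_{\substack{\{A,B\}\text{ with}\\ A\antip B\in\vv}}\{A,B\}, &
   \varphi\bigl(\{A,B\}\bigr)&=\sum_{\substack{\vv\text{ with}\\ A\antip B\in\vv}}\vv.
  \end{aligned}
 \end{equation}

 The first two are obtained by pulling back to, and pushing forward from, the modular curve classifying ordered pairs $(A,B)$ of distinct pearls. The last two come in the same way from the modular curve classifying a necklace with one of its antipodal pairs. Both curves are quotients of $X(p)$ by subgroups of $\GL_2(\Fp)$, and their forgetful maps are defined over $\QQ$. Thus~\eqref{maps_eq} induces homomorphisms over $\QQ$ between the Jacobians, which we denote by the same letters.

 \begin{thm}[Chen--Edixhoven]\label{chen_thm}
  The sequences
  \begin{gather*}
   0\longrightarrow\Jac(X_0)\xrightarrow{\ \psi\ }\Jac(\Xs)\xrightarrow{\ \varphi\ }\Jac(\Xn)\longrightarrow0,\\
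   0\longleftarrow\Jac(X_0)\xleftarrow{\ \mu\ }\Jac(\Xs)\xleftarrow{\ \lambda\ }\Jac(\Xn)\longleftarrow0
  \end{gather*}
  are complexes of abelian varieties over $\QQ$ with finite cohomology groups. The maps
  \begin{equation*}
   \Jac(X_0)\times\Jac(\Xn)\xrightarrow{\ \psi+\lambda\ }\Jac(\Xs)\xrightarrow{\ (\mu,\varphi)\ }\Jac(X_0)\times\Jac(\Xn)
  \end{equation*}
  are both isogenies over $\QQ$.
 \end{thm}

\subsection{The maps on one fibre}

 In this subsection $E$ is fixed, and the four maps are those of~\eqref{maps_eq}.

 \begin{prop}\label{inj_prop}
  The map $\lambda\colon\bigoplus_{\vv}\ZZ\,\vv\to\bigoplus_{\{A,B\}}\ZZ\,\{A,B\}$ is injective.
 \end{prop}

 \begin{proof}
  Otherwise its kernel contains an element $z=\sum c(x,d)\,\vv_{x,d}$ whose coefficients are not all divisible by $p$. Set $c(x,d)=0$ for $d\in\square$. Like any function from $\Fp^2$ to $\Fp$, the reduction of $c$ modulo $p$ is given by a polynomial $F$ of degree less than $p$ in each variable. It is non-zero and it vanishes on $\Fp\times\square$.

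  Let $y,u\in\Fp$ with $u\neq0$. By~\eqref{antip_eq}, the pearls $y+u$ and $y-u$ are antipodal in $\vv_{y+t,d}$ exactly when $d=t^2-u^2$. The coefficient of $\{y+u,y-u\}$ in $\lambda(z)$ is zero, so
  \begin{equation*}
   \sum_{t\in\Fp}c\bigl(y+t,\;t^2-u^2\bigr)=0.
  \end{equation*}
  This also holds for $u=0$, as every term is then zero. Hence $F^*$ vanishes on $\Fp\times\square$, contradicting Lemma~\ref{poly_lem}.
 \end{proof}

 Let $L_0$, $\Ls$ and $\Ln$ be the groups of integral combinations of degree zero of pearls, of pairs and of necklaces. In each formula of~\eqref{maps_eq} the number of terms is constant, since $\PGL(E[p])$ is transitive on each kind of structure. So the four maps restrict to these lattices.

 \begin{cor}\label{fibre_cor}
  We have $\varphi\circ\psi=0$ on $L_0$ and $\mu\circ\lambda=0$ on $\Ln$. The maps
  \begin{equation*}
   \psi+\lambda\colon L_0\oplus\Ln\to\Ls\qquad\text{and}\qquad(\mu,\varphi)\colon\Ls\to L_0\oplus\Ln
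  \end{equation*}
  have finite cokernels.
 \end{cor}

 \begin{proof}
  Each pearl has exactly one antipode in each necklace. This gives the first two of the equalities
  \begin{equation*}
   \varphi\circ\psi(A)=\sum_{\vv}\vv,\qquad \mu\circ\lambda(\vv)=\sum_BB,\qquad \mu\circ\psi(A)=(p-1)A+\sum_BB,
  \end{equation*}
  and the third is immediate from~\eqref{maps_eq}. In degree zero they become $\varphi\circ\psi=0$, $\mu\circ\lambda=0$ and $\mu\circ\psi=p-1$.

  Suppose that $\psi(a)+\lambda(z)=0$ with $a\in L_0$ and $z\in\Ln$. Applying $\mu$ gives $a=0$, and then $z=0$ by Proposition~\ref{inj_prop}. So $\psi+\lambda$ is injective. Its source and target have the same rank
  \begin{equation*}
   p+\Bigl(\frac{p(p-1)}2-1\Bigr)=\frac{p(p+1)}2-1,
  \end{equation*}
  so it is an isomorphism after tensoring with $\QQ$. The same then holds for $(\mu,\varphi)$, which is its adjoint for the scalar products in which the level structures are orthonormal.
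 \end{proof}

\subsection{End of proof of Theorem~\ref{chen_thm}}

 Call a divisor \emph{balanced} if it is supported on general fibres and has degree zero on each of them.

 \begin{lem}\label{balanced_lem}
  If $X$ is one of the three curves, then every point of $\Jac(X)$ is the class of a balanced divisor.
 \end{lem}

 \begin{proof}
  Let $n$ be the degree of $j\colon X\to\PP^1$. Multiplication by $n$ is surjective on $\Jac(X)$, so the point is the class of $nD$ for a divisor $D$ of degree zero. By moving $D$ in its class, we may assume that it is supported on general fibres. The divisor $j_*D$ has degree zero on $\PP^1$, so it is principal. Hence $nD$ is equivalent to $nD-j^*j_*D$, which is balanced.
 \end{proof}

 By Corollary~\ref{fibre_cor}, the maps $\varphi\circ\psi$ and $\mu\circ\lambda$ kill balanced divisors. So the two sequences are complexes.

 Let $M\geq1$ be an integer that kills the two cokernels in Corollary~\ref{fibre_cor}. The same $M$ serves for all general fibres, because the lattices and the maps depend only on the vector space $E[p]\cong\Fp^2$. Working fibre by fibre and using Lemma~\ref{balanced_lem}, we see that on the Jacobians the image of each of $\psi+\lambda$ and $(\mu,\varphi)$ contains $M$ times every point of its target. Since multiplication by $M$ is surjective, both maps are surjective. As they go in opposite directions, we obtain
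 \begin{equation}\label{dim_eq}
  \dim\Jac(\Xs)=\dim\Jac(X_0)+\dim\Jac(\Xn),
 \end{equation}
 and both are isogenies.

 It follows that $\psi$ and $\lambda$ have finite kernels and that $\varphi$ and $\mu$ are surjective. By~\eqref{dim_eq}, the inclusions $\im\psi\subset\ker\varphi$ and $\im\lambda\subset\ker\mu$ are then between algebraic groups of equal dimension, so they have finite index. This proves Theorem~\ref{chen_thm}.\hfill\qedsymbol

\subsection{Relation to earlier proofs}

 The three equalities in the proof of Corollary~\ref{fibre_cor} appear in~\cite{rw}, where the first is attributed to Merel~\cite{merel}. The link between necklaces and involutions, and the idea of passing from fibres to Jacobians with a uniform exponent, are also taken from~\cite{rw}. There, equation~\eqref{dim_eq} is an ingredient, obtained by counting cusps and elliptic points. Here it is a consequence. The main difference lies in the proof of Proposition~\ref{inj_prop}.

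 Chen~\cite{chen2} and Rebolledo and Wuthrich~\cite{rw} use an identity involving a fifth correspondence. In the version of~\cite{rw}, a multiplicity-one property shows that the relevant eigenvalues of $\lambda\circ\varphi$ have the form $p-c^2$, and the character table of $\PGL_2(\Fp)$ places $c$ in a field that does not contain $\sqrt p$. That paper also introduces the pairing which counts the antipodal pairs shared by two necklaces $\vv$ and $\mathfrak w$, and asks for a combinatorial proof that it is non-degenerate. As this number is the scalar product of $\lambda(\vv)$ and $\lambda(\mathfrak w)$, Proposition~\ref{inj_prop} shows directly that the pairing is positive definite.

 The closest argument is that of Birch and Zagier, in Section~3 of~\cite{chen_salari}. The coordinates in which incidence reads $d=t^2-u^2$ are theirs up to scaling, and they too reduce modulo $p$. They cut the incidence matrix into circulant blocks, pass to $\QQ(\zeta_p)$ and reduce modulo the prime above $p$. They then factor the resulting circulant determinant over a second cyclotomic field and evaluate each factor by parametrising a conic. Their last step, like ours, uses power sums and a binomial coefficient prime to $p$. Lemma~\ref{poly_lem} replaces this computation by a comparison of degrees, with the power sums used as in the classical proof of the Chevalley--Warning theorem.

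 Finally, pearls may be viewed as the points $(a,a^2)$ of a conic, together with its point at infinity. Pairs then become secant lines, $\vv_{x,d}$ becomes the internal point $(x,x^2-d)$, and~\eqref{antip_eq} is the incidence relation. So the injectivity of $\lambda$ modulo $p$ is contained in the case $q=p$ of Theorem~1.3(iv) in Wu's paper~\cite{wu} on conics over $\FF_{\!q}$. That proof also works with polynomials, but it rests on a rank formula and a Nullstellensatz of Blokhuis and Moorhouse~\cite{blokhuis_moorhouse}, neither of which is needed here.

\section{An example}\label{example_sec}

 Take $p=5$, so that $m=2$ and $\square=\{0,1,-1\}$, and let $\gamma$ have trace $1$ and norm $2$. The necklace $(0,1,2,4,\infty,3)$ has the antipodal pairs $\{1,\infty\}$, $\{0,4\}$ and $\{2,3\}$. Its involution is $z\mapsto1+2/(z-1)$, so it is $\vv_{1,2}$.

 The polynomials of degree less than $5$ vanishing on $\square$ are $g=(aY+b)(Y^3-Y)$ with $a,b\in\FF_{\!5}$. For these one finds $g^*=-aY^2+3bY$. The degree has dropped by exactly $2$, and $g^*$ vanishes on $\square$ only if $a=b=0$.

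\end{document}
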